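# Absence and presence of weak synchronization in coupled Chebyshev maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak synchronization (WS) is nonuniversal within a single family of smooth chaotic systems, the unidirectionally coupled Chebyshev maps. For every sufficiently large degree, the transitions to WS and to strong synchronization (SS) coincide. For degree two, the fully chaotic logistic map, they are distinct: WS occurs at all couplings $0.45\le k<0.5$, with conditional Liapunov exponent $\ln 2k+O((1-2k)^{3/2})$. For every degree we find the exact distribution of the normalized synchronization error below the SS threshold.

---

Two copies of a chaotic system drift apart when left to themselves, but a common driving signal can bring them together. Pecora and Carroll [1] related this effect to the Liapunov exponents of the response, conditioned on the drive. These exponents are averages over an invariant measure that is seldom known, so their signs are usually found by simulation.

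Pyragas [2] considered a drive $x$ and two responses $y$ and $z$ built from one map $f$,

$$x_{n+1}=f(x_n),\quad y_{n+1}=kf(x_n)+bf(y_n),\quad z_{n+1}=kf(x_n)+bf(z_n), \tag{1}$$

where $0<k<1$ and $b=1-k$. His simulations of the logistic map showed *strong synchronization* (SS), in which all three variables merge, for $k>k_s$. In an adjoining interval $k_w<k<k_s$ they showed *weak synchronization* (WS), in which only $y$ and $z$ merge. The relevant exponents are

$$\lambda^R=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\ln|bf'(y_n)|,\qquad \lambda_0=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\ln|bf'(x_n)|, \tag{2}$$

and WS corresponds to $\lambda^R<0<\lambda_0$.

De Sousa Vieira and Lichtenberg [3] pointed out that the WS interval can be missing. They showed this analytically for the tent map, where $|f'|$ is constant and no measure is needed, and numerically for some circle maps. Later rigorous work has dealt mainly with contracting or monotone responses [4,5]. Shintani and Umeno [6] gave closed formulas for conditional exponents of additively forced rational maps that preserve the family of Cauchy distributions. For the logistic map, a recent study [7] places the onset of WS near $k=0.32$, again by simulation. We know of no proof, for a smooth chaotic interval map in Eq. (1), that the two transitions coincide or that they differ.

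We prove both for the Chebyshev maps $f=T_m$ on $[-1,1]$, defined by $T_m(\cos\theta)=\cos m\theta$ with $m\ge2$. Here $\lambda_0=\ln(mb)$ and $k_s=1-1/m$. Affine changes of variable preserve Eq. (1), so $m=2$ is the logistic map $4x(1-x)$. Fix $k$ and any $y_0,z_0\in[-1,1]$. The following statements hold for Lebesgue almost every $x_0$. Bounds on $\lambda^R$ refer to both the upper and the lower limit in Eq. (2).

**(i)** *If $k>k_s$, then $y_n-x_n$ and $z_n-x_n$ tend to zero exponentially. If $k<k_s$, let $c$ be the root in $(0,1)$ of*

$$c=k+bc^m, \tag{3}$$

*and put $\sigma=1-c$. Then SS fails, and for every $r>0$*

$$\lim_{N\to\infty}\frac1N\,\#\Big\{n\le N:\ |y_n-x_n|\le r\sqrt{1-x_n^2}\Big\}=\frac2\pi\arctan\frac r\sigma . \tag{4}$$

**(ii)** *There is an absolute constant $m_0$ such that $\lambda^R>0$ whenever $m\ge m_0$ and $6/\sqrt m\le k<k_s$. In this range $y_n-z_n$ does not tend to zero, unless $f(y_0)=f(z_0)$. Thus $k_w=k_s$.*

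**(iii)** *If $m=2$ and $0.45\le k<1/2$, then $y_n-z_n$ tends to zero exponentially, and*

$$\ln 2k\ \le\ \lambda^R\ \le\ \ln 2k+3.2\,(1-2k)^{3/2}\ <\ 0. \tag{5}$$

*Thus $k_w\le0.45<k_s$.*

We begin by replacing orbits with curves, a device familiar from partially hyperbolic dynamics [8]. Here the curves turn out to be entire functions, and the exponents can be read from their zeros.

Let $\mathcal B$ be the set of entire functions $\gamma$ that are real on the real axis and satisfy $|\gamma(t)|\le e^{|\mathrm{Im}\,t|}$. We use the following classical facts [9]. The set $\mathcal B$ is compact under locally uniform convergence and closed under differentiation. It contains every real entire function of exponential type at most one that is bounded by one on the real axis. A nonzero element has at most $2R/\pi+o(R)$ zeros in $|t|\le R$. Finally, the partial fraction expansion of $\gamma/\sin t$ gives

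$$-\mathrm{Im}\,\frac{\gamma(t)}{\sin t}=\sum_{l\in\mathbb Z}\frac{(-1)^l\gamma(l\pi)\,v}{|t-l\pi|^2},\qquad v=\mathrm{Im}\,t>0. \tag{6}$$

Write $x_0=\cos\theta$, with $\theta$ uniform on $[0,2\pi)$. Let $j_1,j_2,\dots$ be the base-$m$ digits of $\theta/2\pi$, and let $\theta_n=m^n\theta \bmod 2\pi$. Then $\theta_n$ is uniform and independent of $j_1,\dots,j_n$. The operators

$$F_j\gamma(t)=k\cos t+b\,T_m\Big(\gamma\Big(\frac{t+2\pi j}{m}\Big)\Big),\qquad 0\le j<m, \tag{7}$$

map $\mathcal B$ continuously into itself. Start from the constant functions $\gamma_0=y_0$ and $\eta_0=z_0$, and apply $F_{j_1},F_{j_2},\dots$ to both. This defines a Markov chain $(\gamma_n,\eta_n)$ with

$$x_n=\cos\theta_n,\qquad y_n=\gamma_n(\theta_n),\qquad z_n=\eta_n(\theta_n).$$

For $n\ge2$ both curves lie in the compact set $\mathcal K=\bigcup_{i,j}F_iF_j\mathcal B$. In terms of the polynomial $D(x,y)=[T_m(x)-T_m(y)]/(x-y)$, the differences obey

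$$y_{n+1}-x_{n+1}=bD(x_n,y_n)(y_n-x_n),\qquad y_{n+1}-z_{n+1}=bD(y_n,z_n)(y_n-z_n). \tag{8}$$

Two degeneracies must be excluded. Suppose that $\gamma\in F_j\mathcal B$ and $T_m(\gamma(t))=\pm\cos mt$. Solving locally gives $\gamma=\cos(t+a)$ with $a$ real. Since $\gamma\le k\cos t+b$ on the real axis, setting $t=-a$ shows that $\gamma=\cos t$. As $D(\cos t,\cos t)=T_m'(\cos t)$, it follows that *$D(\cos t,\gamma)$ is not identically zero for any $\gamma\in\mathcal K$.*

Also, *for $m\ge3$ no element of $\mathcal K$ is constant.* Indeed, if $F_i\gamma\equiv\xi$ with $\gamma\in F_j\mathcal B$, then $T_m(\gamma(t))=(\xi-k\cos mt)/b$, so $\gamma$ is not constant. It takes every real value $s$ somewhere in $\mathbb C$, since otherwise $\gamma-s$ would be a nonconstant exponential that is real and bounded on the real axis. Both critical values $\pm1$ of $T_m$ are therefore critical values of $(\xi-k\cos mt)/b$. This forces $\xi=0$ and $k=b$. Then $T_m(\gamma)=-\cos mt$, which the preceding paragraph rules out.

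We can now pass from time averages to averages over curves. Let $h_n$ be functions on $[0,2\pi]$ that are determined by $j_1,\dots,j_n$ and uniformly bounded in $L^2$. Assume that averaging $h_n$ over each of $m^l$ equal subintervals changes it by $O(m^{-l/2})$ in $L^2$, uniformly. Then, almost surely,

$$\frac1N\sum_{n\le N}\Big[h_n(\theta_n)-\frac1{2\pi}\int_0^{2\pi}h_n\,dt\Big]\to0. \tag{9}$$

To see this, note that the $n$th term is within $O(m^{-l/2})$ of a function of the first $n+l$ digits, while the $(n+l)$th term has mean zero given those digits. The covariances thus decay exponentially, and the strong law applies.

The hypothesis holds for uniformly bounded and uniformly Lipschitz $h_n$. It also holds for $h_n=\ln|p_n|$ if the $p_n$ lie in a compact family of entire functions that excludes the zero function. On such a family $\ln|p|$ is a uniformly Lipschitz function plus a bounded number of terms $\ln|t-\rho|$, and its integral is continuous in $p$.

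Call an accumulation point $\nu$ of the empirical distributions of $(\gamma_n,\eta_n)$ a *limit law*. Almost surely every limit law is stationary for the chain, by the strong law for bounded martingale differences [10]. Let $E$ denote expectation under $\nu$. Along a subsequence that gives $\nu$, Eq. (9) yields

$$\frac1N\sum_{n\le N}H(x_n,y_n,z_n)\to\langle H\rangle\equiv E\,\frac1{2\pi}\int_0^{2\pi}H(\cos t,\gamma(t),\eta(t))\,dt. \tag{10}$$

This holds for continuous $H$. It also holds for $H=\ln|p|$ when $p$ is a polynomial with $p(\cos t,\gamma,\eta)\not\equiv0$ throughout $\mathcal K^2$. It is therefore enough to bound these averages for all limit laws.

Every stationary law is invariant under the shift $S\gamma(t)=\gamma(t+2\pi)$. Indeed, $F_j=S^jF_0$ and $F_0S=S^mF_0$, so $n$ steps of the chain act as $S^JF_0^n$ with $J$ uniform on $\{0,\dots,m^n-1\}$. One more shift changes any probability by at most $m^{-n}$. By the ergodic theorem and the zero count for $\mathcal B$, a nonzero function such as $\gamma-s$ or $\gamma+\eta$ has *on average at most two zeros per period* in any horizontal strip.

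Our next task is to express averages of logarithms through zeros. Let $h$ be a polynomial of degree $d$ in $\cos t$, $\gamma$, $\gamma'$ and $\eta$. The function $Y(t)=e^{idt}h(t)$ is bounded in the upper half-plane, so it is the Poisson integral of its boundary values. By the ergodic theorem for $S$, the limit $L=\lim_{v\to\infty}Y(t+iv)$ exists almost surely and does not depend on $t$. We claim that

$$\langle\ln|h|\rangle\ge E\ln|L|. \tag{11}$$

If $|Y|$ is uniformly bounded away from zero above some height, we claim further that

$$\langle\ln|h|\rangle=E\ln|L|+E\sum_\rho\mathrm{Im}\,\rho, \tag{12}$$

where $\rho$ runs over the zeros of $h$ with $\mathrm{Im}\,\rho>0$ and $-\pi/2\le\mathrm{Re}\,\rho<3\pi/2$.

Inequality (11) is a form of Herman's subharmonicity argument [11]. The bounded subharmonic function $\max(\ln|Y|,-R)$ lies below its Poisson integral. Take expectations at $iv$, let $v\to\infty$, and then let $R\to\infty$.

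Equation (12) is a form of Jensen's formula. Since $Y$ is entire and $L\neq0$, it is an outer function times a Blaschke product [9]. Average $\ln|Y(t+iv)|$ over $\nu$ and over one period in $t$. The outer factor gives $\langle\ln|h|\rangle$. The logarithm of the modulus of the Blaschke factor of $\rho$ has integral $-2\pi\min(v,\mathrm{Im}\,\rho)$ along the line at height $v$. By $S$ invariance the product therefore gives $-E\sum_\rho\min(v,\mathrm{Im}\,\rho)$. Letting $v\to\infty$ proves Eq. (12).

The leading coefficient $C(\gamma)=\lim_{v\to\infty}2e^{-v}\gamma(iv)$ evolves autonomously. Since $T_m(y)\sim2^{m-1}y^m$ for large $y$,

$$C(F_j\gamma)=g(C(\gamma)),\qquad g(C)=k+bC^m. \tag{13}$$

Equation (6) at $t=iv$, $v\to\infty$, gives $\mathrm{Re}\,C\le1$. Translating $\gamma$ rotates $C$, so $|C|\le1$.

If $k>k_s$, then $|g(C)-1|\le mb|C-1|$ with $mb<1$, and stationarity forces $C=1$. If $k<k_s$, the Schwarz lemma shows that all orbits of $g$ in the open disk converge to $c$. A point of the unit circle is mapped either into the open disk or to $1$. Hence $C\in\{c,1\}$ almost surely.

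Now define the *deficits* $\delta_l=1-(-1)^l\gamma(l\pi)\ge0$ and the normalized error $W=(\cos t-\gamma)/\sin t$. By Eq. (6),

$$-\mathrm{Im}\,W(t)=\sum_l\frac{\delta_l\,v}{|t-l\pi|^2}\ge0,\qquad \lim_{v\to\infty}W(iv)=-i(1-C). \tag{14}$$

Let $\delta$ be $\delta_0$ or $\delta_1$, chosen by a fair coin. Taking expectations in Eq. (14) gives, for any $S$-invariant law,

$$E\delta=1-\mathrm{Re}\,EC. \tag{15}$$

Apply this conditionally on $C=1$. All deficits then vanish, so $W$ is constant, and its limit shows that it is zero. Thus $C=1$ means $\gamma=\cos t$.

For $k>k_s$ every limit law therefore has $\gamma=\cos t$. Equations (8) and (10) give $N^{-1}\ln|y_N-x_N|\to\lambda_0<0$, and likewise for $z$. This is SS.

For $k<k_s$ we show that $C=1$ has probability zero under every limit law. For $n\ge1$, $y_n$ is a polynomial in $x_0$ whose leading coefficient is $g^n(0)\in(0,1)$ times that of $x_n$. Hence, for almost every $x_0$, we have $y_n\ne x_n$ for all $n$. Since $|y_n-x_n|\le2$, Eqs. (8) and (10) imply $\langle\ln|bD(\cos t,\gamma)|\rangle\le0$. For this function $L=b(1+C+\dots+C^{m-1})$, which equals $1$ at $C=c$ and $mb$ at $C=1$. Inequality (11) gives $\lambda_0\,\nu(C=1)\le0$. Consequently,

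$$C(\gamma)=C(\eta)=c\ \text{ almost surely},\qquad E\delta=\sigma. \tag{16}$$

The distribution of $W$ follows by a standard argument for Boole's identity [12]. For $q>0$ the function $e^{-iqW}$ is bounded and analytic in the upper half-plane, and it tends to $e^{-q\sigma}$ at $i\infty$. Averaging its Poisson representation gives $\langle e^{-iqW}\rangle=e^{-q\sigma}$. Thus $W$ has the Cauchy distribution of width $\sigma$. With Eq. (10), this proves Eq. (4) and completes the proof of (i).

Next we show that WS does not precede SS at large degree. We treat separately the couplings away from $k_s$ and those near it.

Let $\omega(y)=[1-T_m(y)^2]^{-1/4}$. Since $\gamma$ takes each value at most twice per period on average, a change of variable gives

$$\langle|\gamma'|\,\omega(\gamma)\rangle\le\frac1\pi\int_{-1}^1\omega\,dy\le\frac1\pi\int_0^\pi(\sin\phi)^{-1/2}d\phi\le2 .$$

Inequality (11) gives $\langle\ln|\gamma'|\rangle\ge\ln(c/2)$. By concavity of the logarithm, $\langle\ln\omega(\gamma)\rangle\le\ln(4/c)$. Because $|T_m'|\ge m\omega^{-2}$ and $c\ge k$, we obtain for $m\ge3$

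$$\lambda^R\ge\ln\frac{mk^2(1-k)}{16}. \tag{17}$$

The function $k^2(1-k)$ is unimodal. Checking the endpoints shows that the bound (17) is positive for $6/\sqrt m\le k\le1-20/m$ when $m\ge200$.

There remains the range $1<mb\le20$. Here $\lambda_0$ can be arbitrarily small, so all errors must be proportional to it. In what follows $m$ is large and all implied constants are absolute. We have $\sigma\le b\le20/m$. Equation (3) gives $1/(mb)=m^{-1}\sum_{i=0}^{m-1}c^i\le(1+c^{m-1})/2$, and therefore

$$\lambda_0\ge1-\frac1{mb}\ge\frac{1-e^{-(m-1)\sigma}}2\ge\frac{(m-1)\sigma}{42}. \tag{18}$$

Write $\gamma=k\cos t+bu$ with $u\in\mathcal B$. For $|s|\le1$ we have $|\gamma-s|\ge k\sinh v-be^v-1$ at height $v$, so Eq. (12) applies to $\gamma-s$. Since $T_m'(y)=m\prod_{j=1}^{m-1}2[y-\cos(j\pi/m)]$,

$$\langle\ln|bT_m'(\gamma)|\rangle=\lambda_0+(m-1)\ln c+G. \tag{19}$$

Here $G$ is the expected total height, per period, of the zeros of the $m-1$ functions $\gamma-\cos(j\pi/m)$ in the upper half-plane. We will show that $G$ nearly cancels the negative term.

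First we show that very small deficits contribute little to $E\delta$. By stationarity, $\delta$ has the same distribution as

$$\delta^*=b\,[1-(-1)^lT_m(\gamma(l\pi/m))],$$

with $l$ uniform on $\{0,\dots,2m-1\}$. For $l=0$ and $l=m$, the bound $|T_m'|\le m^2$ gives $\delta^*\le bm^2\delta_0$ and $\delta^*\le bm^2\delta_1$, respectively.

For any other $l$ put $t=l\pi/m$, $\gamma(t)=\cos\phi$ and $\cos t=\cos\psi$, with $\phi,\psi\in[0,\pi]$. Concavity of the sine gives $\sin\frac{\phi+\psi}2\ge\frac12\sin\psi$, and hence $|\sin\frac{\phi-\psi}2|\le|W(t)|$. Therefore

$$\delta^*=2b\sin^2\frac{m(\phi-\psi)}2\le2b\min(1,m|W(t)|)^2 .$$

By Eq. (14), $W$ is nonincreasing between consecutive multiples of $\pi$. The set $\{|W|>r\}$ thus consists of intervals that end at such multiples. Each of these contains at most $m/\pi$ times its length of the points $l\pi/m$ in question. So the probability that $l\neq0,m$ and $|W(t)|>r$ is at most the Cauchy tail, which is below $2\sigma/(\pi r)$. Integrating this tail, we find that $M=E\delta^{3/4}$ satisfies

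$$M\le m^{-1}(bm^2)^{3/4}M+2m\sigma(2b)^{3/4}.$$

The coefficient of $M$ on the right is $O(m^{-1/4})$, so $M=O(m^{1/4}\sigma)$. With Eq. (16), this gives

$$E[\delta;\ \delta\ge m^{-3/2}]\ge\sigma-m^{-3/8}M\ge\sigma\,[1-O(m^{-1/8})]. \tag{20}$$

We now show that each deficit produces complex zeros. We have $u(0)=1-\delta_0/b$. Since $u\le1$ and $|u''|\le1$ on the real axis, $u'(0)^2\le2\delta_0/b$. Also $\delta_0\le2b$. For complex $|t|\le2\sqrt{\delta_0}$ and $0<\psi\le\sqrt{2\delta_0}$, Taylor's formula gives

$$\gamma(t)-\cos\psi=-\tfrac12(t^2+w^2)+O(\sqrt b\,\delta_0),\qquad w=\sqrt{2\delta_0-\psi^2}.$$

Let $r=Kb^{1/4}\sqrt{\delta_0}$, with $K$ a large absolute constant. If $w>r$, then $|t^2+w^2|\ge r^2$ on the circle $|t-iw|=r$. Rouché's theorem then gives a zero of $\gamma-\cos\psi$ inside this circle, with height at least $w-r$.

Sum over $\psi=j\pi/m\le\sqrt{2\delta_0}$, $j\ge1$, and compare the sum with the area of a quarter disk. The total height is at least

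$$\tfrac12m\delta_0\,[1-O(b^{1/4})]-\sqrt{2\delta_0}.$$

When $\delta_0\ge m^{-3/2}$, this is at least $\frac12m\delta_0[1-O(m^{-1/4})]$. The same argument applied to $-\gamma(t+\pi)$ gives zeros near $\pi$, with $\delta_1$ in place of $\delta_0$. By Eq. (20), $G\ge m\sigma[1-O(m^{-1/8})]$. Since $(m-1)\ln c\ge-m\sigma/c$, Eqs. (18) and (19) yield

$$\lambda^R\ge[1-O(m^{-1/8})]\,\lambda_0>0\qquad(1<mb\le20). \tag{21}$$

Equations (17) and (21) prove that $\lambda^R>0$ in (ii). A map with folds could in principle still bring $y$ and $z$ together, so we exclude this directly.

Assume $f(y_0)\neq f(z_0)$. For $n\ge1$ the polynomials $y_n$ and $z_n$ in $x_0$ have the same leading term, so $D(y_n,z_n)$ is a nonzero polynomial. Hence, almost surely, $y_n\ne z_n$ for all $n$.

On the event that $y_n-z_n\to0$, the conditional expectation of $|y_n-z_n|$ given $j_1,\dots,j_n$ also tends to zero almost surely. This follows from martingale convergence applied to $\sup_{l\ge n_0}|y_l-z_l|$, with $n_0\to\infty$. That conditional expectation is $(2\pi)^{-1}\int_0^{2\pi}|\gamma_n-\eta_n|\,dt$. By compactness and analyticity, $(\gamma_n,\eta_n)$ then approaches the diagonal of $\mathcal K^2$.

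Since $\mathcal K$ contains no constants, $D(\gamma,\eta)\not\equiv0$ on a compact neighborhood of the diagonal. Apply Eq. (9) with $h_n=\ln|bD(\gamma_n,\eta_n)|$ inside this neighborhood and $h_n=0$ outside. On the event in question, Eqs. (8), (17) and (21) give $\liminf N^{-1}\ln|y_N-z_N|>0$, which is impossible. The event thus has probability zero, and (ii) is proved.

We turn to the logistic map, where complex zeros are too rare and too low to cancel the negative term. Let $m=2$ and $\epsilon=1-2k\in(0,0.1]$. Then $2b=1+\epsilon$, $c=k/b$ and $\sigma=\epsilon/b\le2\epsilon$.

Put $a_l(\gamma)=(-1)^l\gamma(l\pi)$. Equation (7) gives

$$a_{2l}(F_j\gamma)=\varphi(a_{l+j}(\gamma)),\qquad \varphi(a)=(1+\epsilon)a^2-\epsilon, \tag{22}$$

$$a_{2l+1}(F_j\gamma)=1-2b\,\gamma\big((l+j+\tfrac12)\pi\big)^2 .$$

An element of $F_i\mathcal B$ has modulus at most $b$ where $\cos t=0$. On $\mathcal K$ we therefore have $a_l\ge-\epsilon$ for even $l$, and $a_l\ge1-2b^3\ge\alpha\equiv0.667$ for odd $l$. The same bounds hold for $h=(\gamma+\eta)/2$, which in particular is never identically zero.

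The sum of $v/|t-l\pi|^2$ over the even integers, and likewise over the odd ones, lies between $\frac12\tanh\frac v2$ and $\frac12\coth\frac v2$. Equation (6) then gives

$$\Big|\frac{h(t)}{\sin t}\Big|\ge\frac12\Big(\alpha\tanh\frac v2-\epsilon\coth\frac v2\Big).$$

So Eq. (12) applies to $h$, and every zero of $h$ has height at most

$$\tau=2\,\mathrm{artanh}\sqrt{\epsilon/\alpha}\le2.6\sqrt\epsilon. \tag{23}$$

The last inequality holds at $\epsilon=0.1$, and for smaller $\epsilon$ by convexity of artanh.

Let $\beta$ be the probability that $a_l(h)\le0$, with $l\in\{0,1\}$ chosen by a fair coin. Only $l=0$ can contribute, so $h(0)>0$ with probability $1-2\beta$. In that case $h$ has at least two real zeros in $(-\pi,\pi)$, because $h(\pm\pi)<0$. There are on average at most two zeros per period, and nonreal zeros come in conjugate pairs. The mean number per period in the upper half-plane is therefore at most $2\beta$. Since $bD(\gamma,\eta)=4bh$, and $L=c/2$ for $h$, Eq. (12) gives

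$$\ln2k\le\langle\ln|bD(\gamma,\eta)|\rangle\le\ln2k+2\beta\tau. \tag{24}$$

It remains to bound $\beta$. By stationarity and Eq. (22), the pair $(a_0(\gamma),a_0(\eta))$ is distributed as the image under $\varphi$ of the pair at a randomly chosen $l\in\{0,1\}$. Iterating, the pair at a random $l$ is distributed as $(\varphi^n(a_1(\gamma)),\varphi^n(a_1(\eta)))$, where $n\ge0$ is chosen independently with probability $2^{-n-1}$. Let $A_n$ be the mean of these two numbers. Using Eq. (16), we obtain

$$\sigma=E\sum_{n\ge0}2^{-n-1}(1-A_n),\qquad \beta=E\sum_{n\ge0}2^{-n-1}\mathbf 1\{A_n\le0\}. \tag{25}$$

Convexity gives $A_{n+1}\ge\varphi(A_n)$. Hence $A_{n+1}\le r$, with $0\le r\le1$, implies

$$A_n\le\sqrt{\frac{r+\epsilon}{1+\epsilon}}\le\sqrt{\frac{r+0.1}{1.1}}.$$

Suppose that some $A_n$ is nonpositive, and let $p$ be the first such index. Working backward, we find

$$A_{p-1}\le0.302,\qquad A_{p-2}\le0.605,\qquad A_{p-3}\le0.801.$$

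These three terms exist, because $A_0\ge0.667$. The sum $Q=\sum_n2^{-n}\mathbf 1\{A_n\le0\}$ is at most $2^{1-p}$. Therefore

$$\sum_n2^{-n}(1-A_n)\ge Q+2^{-p}\,[2(0.698)+4(0.395)+8(0.199)]\ge3.28\,Q.$$

The bound by $3.28\,Q$ is trivial if no $A_n$ is nonpositive. Equation (25) now gives $\beta\le\sigma/3.28\le2\epsilon/3.28$. With Eq. (23), we get $2\beta\tau\le3.2\,\epsilon^{3/2}$. The right side of Eq. (24) is then at most

$$\ln(1-\epsilon)+3.2\,\epsilon^{3/2}\le-\epsilon\,\big(1+\tfrac12\epsilon-3.2\sqrt\epsilon\big).$$

The bracket decreases on $(0,0.1]$ and exceeds $0.03$ at $\epsilon=0.1$, so this quantity is negative. By Eqs. (8) and (10), $y_n-z_n$ tends to zero exponentially. Taking $z_0=y_0$ in Eq. (24) gives Eq. (5). Since SS fails by (i), this proves (iii).

In summary, we have proved that both routes to synchronization occur among the Chebyshev maps. At large degree the responses stay apart just below $k_s$ and lock to the drive just above it. This extends the analytical result of Ref. [3] from a map of constant slope to infinitely many smooth maps with critical points. For the logistic map an interval of WS exists, as observed in Ref. [2], and $\lambda^R/\lambda_0\to-1$ as $k$ increases to $k_s$. We have not computed $m_0$, and we have not decided whether WS occurs at intermediate degrees or in detached windows with $k<6/\sqrt m$. The value $0.45$ is an upper bound for $k_w$ and is not expected to be sharp.

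---

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] K. Pyragas, Phys. Rev. E **54**, R4508 (1996).

[3] M. de Sousa Vieira and A. J. Lichtenberg, arXiv:chao-dyn/9709029 (1997).

[4] V. Afraimovich, A. Cordonet, and N. F. Rulkov, arXiv:nlin/0205007 (2002).

[5] G. Keller, H. H. Jafri, and R. Ramaswamy, Phys. Rev. E **87**, 042913 (2013); G. Keller and A. Otani, arXiv:1610.10010 (2016).

[6] M. Shintani and K. Umeno, arXiv:1701.01919 (2017).

[7] M. Baia, F. Bagnoli, T. Matteuzzi, and A. Pikovsky, arXiv:2501.12398 (2025).

[8] Ya. B. Pesin and Ya. G. Sinai, Ergodic Theory Dynam. Systems **2**, 417 (1982); M. Viana, Publ. Math. IHÉS **85**, 63 (1997).

[9] R. P. Boas, *Entire Functions* (Academic Press, New York, 1954); B. Ya. Levin, *Lectures on Entire Functions* (American Mathematical Society, Providence, 1996).

[10] L. Breiman, Ann. Math. Statist. **31**, 801 (1960).

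[11] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[12] G. Boole, Philos. Trans. R. Soc. London **147**, 745 (1857); G. Letac, Proc. Amer. Math. Soc. **67**, 277 (1977).
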